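\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\tM}{\widetilde{\mathcal{M}}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sing}{\operatorname{Sing}}
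\newcommand{\para}[1]{\medskip\noindent\textbf{#1}\par\nopagebreak\noindent}

\title[Hypersurfaces: commuting twists and non-asphericity]
{Moduli spaces of smooth hypersurfaces: commuting twists and non-asphericity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the moduli orbifold of smooth hypersurfaces of degree $d\ge3$ in $\PP^n$ is not a $K(\pi,1)$ whenever $(d-2)(n-1)>4$. For $n\ge2$, this leaves only eight classical families, from plane cubics to cubic fourfolds.

We also prove that, on any smooth projective variety of dimension at least two, the smooth divisors in every sufficiently high multiple of an ample class form a non-aspherical space.

Both results rest on a product formula for the local fundamental groups of the discriminant. It turns a very singular divisor into an abelian group of twists that is too large for an aspherical affine orbifold.
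\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

%=========================================================
\section{Introduction}
%=========================================================
\subsection{Topology of discriminant complements}

Let $L$ be a very ample line bundle on a smooth complex projective variety $X$. The sections with smooth zero divisor form the \emph{discriminant complement} $U(L)\subset H^0(X,L)$. When $X$ is a curve, such spaces are the pieces from which moduli spaces of differentials with simple zeros are assembled. When $X=\PP^n$ and $L=\mathcal O(d)$, the quotient by coordinate changes is the moduli orbifold $\M_{d,n}$ of smooth hypersurfaces of degree $d$.

\para{Fundamental groups}
For curves, Dolgachev--Libgober \cite{DL} and Shimada \cite{Shi} compared the fundamental group of a discriminant complement with the kernel of the map from a surface braid group to first homology. King--Qiu \cite{KQ} and Qiu \cite{Qiu} studied the corresponding question for framed quadratic differentials. In \cite{Qiu} the group is described both as the kernel of an Abel--Jacobi map and as a group generated by twists. For hypersurfaces in $\PP^n$, Carlson--Toledo \cite{CT} used cyclic covers to show that the homological monodromy has a large kernel, and L\"onne \cite{Lon} found a presentation.

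\para{Homology}
Peters--Steenbrink \cite{PS} separated the contribution of $\GL_{n+1}$ from the rational cohomology of the space of smooth forms. The stable cohomology was computed by Tommasi \cite{Tom} for $\PP^n$ and by Aumonier \cite{Aum} for general $X$. These results do not decide whether the universal cover is contractible.

\para{The $K(\pi,1)$-problem}
Kontsevich--Zorich \cite{KZ} conjectured that strata of differentials are aspherical, and \cite{Qiu} expects this when all zeros are simple. Chen--Huang--Qiu--Yu found counterexamples, first in genus one \cite{CHQY1} and then among principal strata \cite{CHQY2}. Their examples include the space of reduced canonical divisors on a general curve of genus at least seven.

For hypersurfaces, the known results point the other way. The orbifold $\M_{d,1}$ is aspherical, being a quotient of a configuration space, and $\M_{3,2}$ is covered by the upper half plane. Allcock \cite{All1} proved that the moduli space $\M_{3,3}$ of cubic surfaces is aspherical. Assuming a curvature conjecture, he proved the same for amply polarized K3 surfaces \cite{All2}, a case that includes plane sextics. To our knowledge, no $\M_{d,n}$ with $d\ge3$ was known to be non-aspherical.

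Our main result says that asphericity is confined to the classical range (see \S\ref{sec:summary}).

\begin{theorem}\label{thm:1}
Let $d\ge3$ and $(d-2)(n-1)>4$. Then the orbifold universal cover of $\M_{d,n}$ has non-zero reduced $\FF_\ell$-homology for some prime $\ell$. In particular, $\M_{d,n}$ is not a $K(\pi,1)$.
\end{theorem}

For $n\ge2$, eight families lie outside this range: plane curves of degrees $3,4,5,6$, cubic and quartic surfaces, cubic threefolds and cubic fourfolds. Two of them are aspherical, as recalled above. We do not decide the other six. For plane curves, the bound $d\ge7$ is sharp if Allcock's conjecture holds.

The phenomenon is not special to projective space (see \S\ref{sec:ample}).

\begin{theorem}\label{thm:2}
Let $X$ be a smooth connected projective variety of dimension at least two, and let $\LL$ be ample. For every sufficiently large $d$, the universal cover of $U(\LL^d)$ has non-zero reduced $\FF_\ell$-homology for some prime $\ell$. The same holds for the space of smooth divisors in $|\LL^d|$.
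\end{theorem}

A simply connected finite-dimensional complex with non-zero reduced $\FF_\ell$-homology has elements of order $\ell$ in infinitely many homotopy groups \cite{MN}. So all the spaces above have infinitely many non-zero homotopy groups. We do not determine the first one.

\subsection{Techniques}\

\para{Abelian subgroups \textnormal{(Section~\ref{sec:rank})}}
In an effective aspherical orbifold covered by a smooth affine variety of dimension $N$, a finitely generated abelian subgroup of the fundamental group needs at most $N$ generators. This combines the Andreotti--Frankel theorem with Smith theory. It is therefore enough to detect many commuting loops in some quotient of the fundamental group, even if their images have finite order. When $d$ is a prime power, the obstruction passes from $\PP^n$ to $\PP^{n+1}$ through the fixed locus of a cyclic group. We take this use of fixed loci from \cite{CHQY2}.

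\para{Local fundamental groups \textnormal{(Section~\ref{sec:local})}}
A linear system usually cannot deform the singular points of a divisor independently. Under a mild separation hypothesis, the fundamental group does not notice this: near the divisor, it is the product of the groups of the individual singular points (Theorem~\ref{thm:product}). This is a local analogue of the product theorem of Oka--Sakamoto \cite{OS}. For nodes it reflects the familiar fact that a generic hyperplane arrangement has abelian fundamental group, however many hyperplanes it has.

\para{Towers of twists \textnormal{(Section~\ref{sec:tower})}}
A quasi-homogeneous singularity has a central twist, and nested singularities give commuting twists, as for nested parabolic subgroups of spherical Artin groups. We detect these twists on the cyclic covers used in \cite{CT}. This gives a numerical criterion, which we verify on explicit divisors in Section~\ref{sec:ex}.

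\subsection*{Convention}
\begin{itemize}
\item Homology has complex coefficients unless stated otherwise. A space is \emph{$\ell$-acyclic} if it has the $\FF_\ell$-homology of a point.
\item For a finitely generated abelian group $\Lambda$, put $r_\ell(\Lambda)=\dim_{\FF_\ell}\Lambda/\ell\Lambda$. This number does not increase under quotients.
\item A plane curve singularity $g(x,y)$ and its stabilization $g+x_3^2+\dots+x_n^2$ have the same name.
\end{itemize}

%=========================================================
\section{Abelian subgroups and acyclic covers}\label{sec:rank}
%=========================================================
\subsection{A bound on the rank}

We use three classical facts.
\begin{itemize}
\item The fixed locus of a finite $\ell$-group acting smoothly on an $\ell$-acyclic manifold is $\ell$-acyclic (Smith; see \cite[Ch.~III]{Bre}).
\item A Stein manifold of complex dimension $N$ has the homotopy type of a CW complex of dimension at most $N$ \cite{AF}.
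\item An unramified cover of a Stein manifold is Stein \cite{St}.
\end{itemize}

\begin{lemma}\label{lem:bound}
Let a finitely generated abelian group $\Lambda$ act properly, effectively and holomorphically on an $\ell$-acyclic complex manifold $Z$. Suppose that $Z/\Lambda_0$ is Stein for some torsion-free subgroup $\Lambda_0$ of finite index. Then $r_\ell(\Lambda)\le\dim_\CC Z$.
\end{lemma}
\begin{proof}
Let $r$ be the rank of $\Lambda$ and $T$ its $\ell$-primary torsion subgroup, so that $r_\ell(\Lambda)=r+r_\ell(T)$. The fixed locus $Z^T$ is an $\ell$-acyclic complex submanifold, say of codimension $c$. The action of $T$ is effective and can be linearized at a fixed point. Hence $T$ embeds in $\GL_c(\CC)$, and $r_\ell(T)\le c$.

The group $\Lambda_0\cong\ZZ^r$ acts freely and preserves $Z^T$. The manifold $Z^T/\Lambda_0$ is closed in $Z/\Lambda_0$, so it is Stein. It has the $\FF_\ell$-homology of an $r$-dimensional real torus. Thus $r\le\dim Z-c$.
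\end{proof}

\subsection{The moduli orbifold}

Let $d\ge3$, and let $U_{d,n}$ be the affine variety of non-singular forms of degree $d$ in $n+1$ variables. For such a form $F$, let $\Aut(F)\subset\GL_{n+1}$ be its stabilizer. It contains the scalar subgroup $\mu_d$. The group $\GL_{n+1}/\mu_d$ acts properly on $U_{d,n}$, with finite stabilizers and affine quotient \cite{MFK}. The quotient orbifold is $\M_{d,n}$. Its tangent space at $F$ is the degree $d$ part $R(F)_d$ of the Jacobian ring, and its dimension is
\[
N(d,n)=\binom{n+d}{d}-(n+1)^2 .
\]
If $n\ge2$ and $(d,n)\ne(3,2)$, then $\Aut(F)=\mu_d$ for general $F$; see \cite{Poo}. We write $\Gamma_{d,n}$ for the orbifold fundamental group and $\tM_{d,n}$ for the universal cover.

The spaces
\[
V(F)=\widetilde H_n(\{F=1\}),\qquad \dim V(F)=(d-1)^{n+1},
\]
form a $\GL_{n+1}$-equivariant local system on $U_{d,n}$. The scalar $e^{2\pi i/d}$ acts by an operator $h$, whose $q$-eigenspace we denote by $V_q(F)$. For forms $F_0,F_1$ of degree $d$ in disjoint sets of variables, the join theorem \cite{Oka} gives
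\begin{equation}\label{eq:TS}
V(F_0+F_1)=V(F_0)\otimes V(F_1),
\end{equation}
compatibly with monodromy and with automorphisms.

\begin{lemma}\label{lem:stein}\
\begin{enumerate}
\item If $q^d=1$ and $q\ne1$, then $V_q(F)$ has dimension
\[
v(d,n)=\frac{(d-1)^{n+1}+(-1)^n}{d}.
\]
\item $\tM_{d,n}$ is a complex manifold. There is a subgroup $\Gamma_0\subset\Gamma_{d,n}$ of finite index which acts freely, and the quotient of $\tM_{d,n}$ by any subgroup of $\Gamma_0$ is Stein.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $g\in\Aut(F)$ have a fixed subspace of dimension $k$. The restriction of $F$ to this subspace is non-singular, since $dF$ at a fixed vector is $g$-invariant. By the Lefschetz formula, the trace of $g$ on $V(F)$ is $(-1)^{n+1+k}(d-1)^k$. Applying this to the powers of $h$ gives (1). It also shows that $\Aut(F)$ acts faithfully on $V(F)$.

Let $C$ be the centralizer of $h$ in $\GL(V(F))$. The local system defines a homomorphism from $\Gamma_{d,n}$ to the linear group $C/\langle h\rangle$, which is injective on every isotropy group $\Aut(F)/\mu_d$. By Selberg's lemma,  there is a normal subgroup $\Gamma_0$ of finite index with torsion-free image. It meets all isotropy groups trivially, so the corresponding cover of $\M_{d,n}$ is a manifold. This cover is finite over an affine variety, hence Stein, and so are all its unramified covers.
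\end{proof}

\subsection{Obstructed pairs and suspension}

\begin{definition}\label{def:obs}
The pair $(d,m)$ is \emph{$\ell$-obstructed} if, for some $q$, there is a finitely generated abelian subgroup $\Lambda\subset\pi_1U_{d,m}$ whose image $\overline\Lambda$ in $\PGL(V_q)$ satisfies $r_\ell(\overline\Lambda)>N(d,m)$.
\end{definition}

\begin{proposition}\label{pp:obs}
Let $(d,m)$ be $\ell$-obstructed, with $m\ge2$ and $(d,m)\neq(3,2)$. Then $\tM_{d,m}$ is not $\ell$-acyclic. If $d$ is a power of $\ell$, then $\tM_{d,n}$ is not $\ell$-acyclic for any $n\ge m$.
\end{proposition}
\begin{proof}
We treat both assertions together, taking $n=m$ for the first. Suppose that $\tM_{d,n}$ is $\ell$-acyclic. Base $\Lambda$ at a form $F_0$ with $\Aut(F_0)=\mu_d$, and put
\[
F=F_0+F_1,\qquad F_1=x_{m+1}^d+\dots+x_n^d .
\]
The group $H=\mu_d^{\,n-m}$, scaling the new variables, is an $\ell$-group. We regard it as a subgroup of the stabilizer in $\Gamma_{d,n}$ of a lift $\widetilde F\in\tM_{d,n}$ of $F$. Its fixed locus $Z$ is $\ell$-acyclic. The tangent space of $Z$ at $\widetilde F$ is $R(F)_d^H=R(F_0)_d$, so $\dim Z=N(d,m)$.

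Adding $F_1$ defines a homomorphism $\sigma\colon\pi_1U_{d,m}\to\Gamma_{d,n}$. Its image centralizes $H$, because the loops involved consist of $H$-invariant forms. Hence $\Lambda$ acts on $Z$. Let $\Lambda'$ be its image in the automorphism group of $Z$. The action of $\Lambda'$ is proper, and it satisfies the Stein hypothesis of Lemma~\ref{lem:bound} by Lemma~\ref{lem:stein}(2). Therefore $r_\ell(\Lambda')\le N(d,m)$.

To reach a contradiction, we show that $\overline\Lambda$ is a quotient of $\Lambda'$. Suppose that $a\in\Lambda$ acts trivially on $Z$. Then $\sigma(a)$ fixes $\widetilde F$, so it is represented by some $g\in\Aut(F)$ which commutes with $H$ up to scalars. The trivial character is the only character of $H$ with multiplicity greater than one in $\CC^{n+1}$. So $g$ commutes with $H$, and $g\in\Aut(F_0)\times H=\mu_d\times H$. By \eqref{eq:TS}, the monodromy of $a$ satisfies
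\[
a\otimes1=h^j\otimes\eta\quad\text{on }V(F_0)\otimes V(F_1)
\]
for some $j$ and some $\eta\in H$. Thus $h^{-j}a$ is a scalar on $V(F_0)$, and $a$ is trivial in $\PGL(V_q(F_0))$.
\end{proof}

%=========================================================
\section{Local fundamental groups}\label{sec:local}
%=========================================================
\subsection{The group of a singularity}

Let $f$ be an isolated hypersurface singularity, with Milnor number $\mu(f)$ and Tjurina algebra $T_f=\mathcal O/(f,\partial f)$. Let $S_f$ be a small base of its semiuniversal deformation, let $D_f\subset S_f$ be the discriminant, and put
\[
G_f=\pi_1(S_f\setminus D_f).
\]
We recall the following from \cite{Loo}.
\begin{itemize}
\item The tangent space of $S_f$ is $T_f$, and $D_f$ is an irreducible hypersurface. Its tangent cone is supported on the hyperplane $\fm T_f$. This hyperplane is also the only limit of tangent hyperplanes at smooth points of $D_f$.
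\item If $f_1,\dots,f_j$ are among the singular points of a nearby fibre, we write $f\to f_1+\dots+f_j$. Openness of versality then gives a homomorphism $\prod G_{f_i}\to G_f$.
\end{itemize}
All neighbourhoods below are chosen small, and so that they compute local fundamental groups.

\subsection{The product formula}

Let $s\in H^0(X,L)$ have isolated singular points $p_1,\dots,p_m$, where $m\ge2$, with germs $f_1,\dots,f_m$. In a neighbourhood $B$ of $s$, we have classifying maps $\kappa_i\colon B\to S_{f_i}$. The discriminant in $B$ is $\Delta=\bigcup\Delta_i$, where $\Delta_i=\kappa_i^{-1}(D_{f_i})$.

\begin{definition}
The section $s$ is \emph{separated} if
\begin{enumerate}
\item[(a)] any three of the points $p_i$ impose independent conditions on $H^0(X,L)$;
\item[(b)] $H^0(X,L)\to T_{f_i}\oplus L|_{p_j}$ is surjective for all $i\ne j$.
\end{enumerate}
\end{definition}

\begin{remark}\label{rem:sep}
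For $\mathcal O(d)$ on $\PP^n$ with $d\ge3$, condition (a) always holds. Condition (b) holds for $(i,j)$ if $\fm^{d+1}T_{f_i}=0$ and there is a linear form $\lambda$ with $\lambda(p_j)\neq0$ and $\lambda^d=0$ in $T_{f_i}$. In particular, it holds if $\fm^dT_{f_i}=0$.
\end{remark}

\begin{theorem}\label{thm:product}
If $s$ is separated, then the maps $\kappa_i$ induce an isomorphism
\[
\pi_1(B\setminus\Delta)\cong G_{f_1}\times\dots\times G_{f_m}.
\]
\end{theorem}

The proof follows the method of Zariski and van Kampen.

\begin{proof}
By (b), each $\kappa_i$ is a submersion. So $\Delta_i$ is irreducible and $\pi_1(B\setminus\Delta_i)=G_{f_i}$. The tangent cone of $\Delta_i$, and the limit of its tangent hyperplanes, is $\{e_i=0\}$, where $e_i$ is evaluation at $p_i$.

Fix $i$ and a set $J$ of other indices, and put $\Delta_J=\bigcup_{j\in J}\Delta_j$. By induction on $|J|$, it suffices to prove that
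\begin{equation}\label{eq:step}
\Pi:=\pi_1\big(B\setminus(\Delta_J\cup\Delta_i)\big)\longrightarrow\pi_1(B\setminus\Delta_J)\times G_{f_i}
\end{equation}
is an isomorphism.

By (b), there is a vector $u\in\ker d\kappa_i$ with $e_j(u)\ne0$ for all $j\in J$. Choose coordinates $(b,t)\in B'\times\DD$ centred at $s$ such that $\kappa_i$ does not depend on $t$ and $\partial_t=u$ at $s$. Then $\Delta_i=\Delta_i'\times\DD$. After shrinking, $\Delta_J$ is defined by a reduced Weierstrass polynomial in $t$, misses $B'\times\{t_0\}$ for some $t_0$ near $\partial\DD$, and is transverse to $\partial_t$ at all its smooth points. So the branch locus $\Sigma\subset B'$ of $\Delta_J\to B'$ is the projection of $\Sing\Delta_J$.

We claim that $\Delta_i'\not\subset\Sigma$. It is enough to show that $\Delta_i\cap\Sing\Delta_J$ has codimension at least three in $B$. For distinct $j,k\in J$, the tangent cone of $\Delta_i\cap\Delta_j\cap\Delta_k$ lies in $\{e_i=e_j=e_k=0\}$, which has codimension three by (a). Next, each component of the germ $\Sing\Delta_j=\kappa_j^{-1}(\Sing D_{f_j})$ has codimension at least two and contains $\kappa_j^{-1}(0)$. By (b), $e_i$ is non-zero on the tangent space of $\kappa_j^{-1}(0)$. So this component is not contained in $\Delta_i$, and the claim follows.

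Over $B'\setminus\Sigma$, the complement of $\Delta_J$ is a bundle of punctured discs with section $t=t_0$. Let $P$ be the fundamental group of its fibre. Restricting the bundle, we obtain a surjection
\[
P\rtimes\pi_1\big(B'\setminus(\Sigma\cup\Delta_i')\big)\twoheadrightarrow\Pi,
\]
where the action on $P$ factors through $\pi_1(B'\setminus\Sigma)$. Since the section extends over $\Sigma$, the group $\Pi$ is generated by the image $P'$ of $P$ and the image $G'$ of $\pi_1\big((B'\setminus\Delta_i')\times\{t_0\}\big)=G_{f_i}$.

The group $G'$ is generated by meridians of $\Delta_i'$. By the claim, these can be taken around points outside $\Sigma$. They are then null-homotopic in $B'\setminus\Sigma$ and act trivially on $P$. Hence $G'$ commutes with $P'$. The map $\Pi\to G_{f_i}$ kills $P'$ and is an isomorphism on $G'$, so $\Pi=P'\times G'$.

Finally, filling in $\Delta_i$ kills exactly the normal closure of its meridians, which is $G'$. So $P'\cong\pi_1(B\setminus\Delta_J)$, and \eqref{eq:step} is an isomorphism.
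\end{proof}

%=========================================================
\section{Towers of twists}\label{sec:tower}
%=========================================================
\subsection{Cyclic covers}

Let $L=\LL^d$ with $d\ge3$, and let $n=\dim X\ge2$. Fix a $d$-th root of unity $q\ne1$ such that
\begin{equation}\label{eq:theta}
\theta=(-1)^nq\quad\text{has order $d$ or $2d$}.
\end{equation}
For $d$ even, take $\theta$ to be a primitive $d$-th root of unity. For $d$ odd, take $q$ to be one.

For $s\in U(L)$, let $V_q$ be the $q$-eigenspace of the deck transformation on $H_n$ of the cyclic cover $\{z^d=s\}$, which lies in the total space of $\LL$. For $X=\PP^n$ this is the local system $V_q$ of Section~\ref{sec:rank}, since the deck group acts trivially on the branch divisor. (The two conventions may exchange $q$ and $\bar q$, which affects nothing below.)

For a singularity $f$ in $n$ variables, let $V_f$ be the $q$-eigenspace in the Milnor homology of $f-z^d$. It is a $G_f$-module. Let $\gamma_f\in G_f$ be the loop $\varphi\mapsto f-\varepsilon e^{i\varphi}$, and let $h_f$ be the classical monodromy of $f$.

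\begin{lemma}\label{lem:PL}\
\begin{enumerate}
\item $V_f$ has dimension $\mu(f)$, and $\gamma_f$ acts on it as $q\,h_f$.
\item Consider a section of $L$ with isolated singular points $f_1,\dots,f_m$. The local fundamental group at this section acts on $\bigoplus V_{f_i}$ factorwise, through $\prod G_{f_i}$. The natural map $\bigoplus V_{f_i}\to V_q$ is equivariant, and the action on its kernel and cokernel is trivial. The same holds for a fibre of the semiuniversal deformation of $f$, with $V_f$ in place of $V_q$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is the Sebastiani--Thom theorem for $f-z^d$; see \cite{AGV,CT}. For (2), the family of covers is trivial outside the Milnor balls of the singular points. By excision, the group acts trivially on the homology of the cover relative to the union of the local Milnor fibres. The kernel is a quotient, and the cokernel a submodule, of such relative homology groups.
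\end{proof}

\subsection{Central twists}

We use the following quasi-homogeneous types $g$. The table gives a weighted degree $k(g)$, a collection $\partial g$ with $g\to\partial g$, and the \emph{weight} $w(g)=1+\sum_{g'\in\partial g}w(g')$.
\[
\begin{array}{c|c|c|c|c|c}
g&\text{equation}&k(g)&\partial g&w(g)&\mu(g)\\\hline
A_1&xy&1&\varnothing&1&1\\
A_3&x^2+y^4&4&2A_1&3&3\\
D_4&x^3+y^3&3&3A_1&4&4\\
D_6&x^2y+y^5&5&D_4+A_1&6&6\\
E_7&x^3+xy^3&9&D_6&7&7\\
E_8&x^3+y^5&15&E_7&8&8\\
X_9&\text{four concurrent lines}&4&D_4+3A_1&8&9
\end{array}
\]
The adjacencies of the simple singularities come from subdiagrams of the Dynkin diagram. The last one comes from moving one line. We have $\fm^5T_g=0$ for all these types, and $\fm^3T_g=0$ for the first three.

Define the \emph{central twist} $z_g=\gamma_g^{\,k(g)}$. It is an orbit of the circle action on $S_g\setminus D_g$, so it is central in $G_g$. In two variables $h_g^{k(g)}=1$, and adding a square changes the sign of $h_g$. By Lemma~\ref{lem:PL}(1),
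\begin{equation}\label{eq:scalar}
z_g\ \text{acts on $V_g$ as the scalar}\ \theta^{k(g)} .
\end{equation}

Recursively, let $\Lambda_g\subset G_g$ be generated by $z_g$ and the image of $\prod_{g'\in\partial g}\Lambda_{g'}$. This is a finitely generated abelian group. The \emph{tower} of $g$ consists of $g$ and the towers of the members of $\partial g$.

\subsection{A numerical criterion}

Let $s$ be a separated section. For each singular point $f_i$, choose a collection $\cC_i$ of types from the table, with $\cC_i=\{f_i\}$ or $f_i\to\cC_i$. Unless stated otherwise, we take $\cC_i=\{f_i\}$. Let $\cC$ be the disjoint union of these collections, and put
\[
w(s)=\sum_{g\in\cC}w(g),\qquad \mu(s)=\sum_i\mu(f_i).
\]
By Theorem~\ref{thm:product}, we have homomorphisms
\[
\prod_{g\in\cC}\Lambda_g\longrightarrow\prod_iG_{f_i}\cong\pi_1(B\setminus\Delta)\longrightarrow\pi_1U(L).
\]
Let $\Lambda_s$ be the image of the composition.

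\begin{proposition}\label{pp:detect}\
\begin{enumerate}
\item Suppose that the prime $\ell$ divides the order of $\theta^{k(g)}$ for every $g$ in the towers of the members of $\cC$. Then the image of $\Lambda_s$ in $\GL(V_q)$ has $r_\ell\ge w(s)$.
\item If $\mu(s)<\dim V_q$, then the image of $\Lambda_s$ in $\GL(V_q)$ maps injectively to $\PGL(V_q)$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) For a collection $\mathcal D$ of types from these towers, put $V_{\mathcal D}=\bigoplus_{g\in\mathcal D}V_g$. By \eqref{eq:scalar}, this module for $\prod_{g\in\mathcal D}\Lambda_g$ has no non-zero trivial subquotient. So Lemma~\ref{lem:PL}(2) shows that $V_{\partial g}$ embeds in $V_g$. Applied twice, it shows that $V_\cC$ embeds in $V_q$. It therefore suffices to prove that the image $\overline\Lambda_g$ of $\Lambda_g$ in $\GL(V_g)$ has $r_\ell\ge w(g)$.

The quotient $V_g/V_{\partial g}$ is non-zero, by the Milnor numbers in the table. The groups $\Lambda_{g'}$ with $g'\in\partial g$ act trivially on it. So $\Lambda_g$ acts on it by a character $\chi$ with $\chi(z_g)=\theta^{k(g)}$. By \eqref{eq:scalar}, the map $a\mapsto(\chi(a),\chi(a)^{-1}a|_{V_{\partial g}})$ is a surjection
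\[
\overline\Lambda_g\twoheadrightarrow\big\langle\theta^{k(g)}\big\rangle\times\prod_{g'\in\partial g}\overline\Lambda_{g'} .
\]
The assertion follows by induction.

(2) The cokernel of $\bigoplus V_{f_i}\to V_q$ is non-zero, and $\Lambda_s$ acts trivially on it. So the only scalar in the image is $1$.
\end{proof}

By \eqref{eq:theta}, the order of $\theta^k$ is a multiple of $d/\gcd(d,k)$. This is how we shall usually check the hypothesis on $\ell$.

\begin{corollary}\label{cor:crit}
Let $F$ be a separated form of degree $d$ on $\PP^n$, and let $\ell$ be as in Proposition~\ref{pp:detect}(1). If
\[
w(F)>N(d,n)\qquad\text{and}\qquad\mu(F)<v(d,n),
\]
then $(d,n)$ is $\ell$-obstructed.
\end{corollary}

%=========================================================
\section{On the $K(\pi,1)$-problem}\label{sec:ex}
%=========================================================
\subsection{Ample linear systems}\label{sec:ample}

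\begin{proof}[Proof of Theorem~\ref{thm:2}]
Choose $e$ such that $\LL^j$ is very ample for all $j\ge e$. Put $(a_1,\dots,a_n)=(5,3,2,\dots,2)$, and write $d=a_ib_i+c_i$ with $e\le c_i<e+5$. For large $d$, general sections $u_i$ of $\LL^{b_i}$ meet transversally in $m=b_1\cdots b_n\,(\LL^n)$ points, where $(\LL^n)$ is the self-intersection number. Take general sections $u_i'$ of $\LL^{c_i}$, and put
\[
s=u_1'u_1^{5}+u_2'u_2^{3}+u_3'u_3^2+\dots+u_n'u_n^2 .
\]
By Bertini's theorem, $s$ is singular only at these $m$ points. Each of them has type $E_8$. For large $d$ the section $s$ is separated, because $\LL^d$ separates all subschemes of bounded length. As $d\to\infty$,
\[
w(s)=8m\sim\frac{8}{15\cdot2^{n-2}}\,(\LL^n)\,d^n,\qquad h^0(\LL^d)\sim\frac{1}{n!}\,(\LL^n)\,d^n .
\]
The inequality $8\cdot n!>15\cdot2^{n-2}$ holds for $n=2$, and hence for all $n\ge2$. So $w(s)>h^0(\LL^d)$ for large $d$.

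All degrees $k$ in the tower of $E_8$ divide $45$. For $d>45$, choose a prime $\ell$ dividing $d/\gcd(d,45)$. By Proposition~\ref{pp:detect}(1),
\[
r_\ell(\Lambda_s)>\dim U(\LL^d).
\]
The discriminant is irreducible and has codimension one near $s$, so $U(\LL^d)$ is affine. By Lemma~\ref{lem:bound}, its universal cover is not $\ell$-acyclic.

Finally, $U(\LL^d)$ is a $\CC^*$-bundle over the space of smooth divisors. The fibre has infinite order in $\pi_1U(\LL^d)$, since the equation of the discriminant has positive degree. So the two universal covers are homotopy equivalent.
\end{proof}

\subsection{Plane curves}\label{sec:curves}

For each $d\ge7$ we choose a plane curve $C_d$ of degree $d$. The examples are classical; for the first two, compare the maximizing curves of Dimca--Pokora \cite{DP}. Consider the quartic
\[
Q=(xy+yz+zx)^2-4xyz(x+y+z).
\]
Its singular points are three cusps at the coordinate points. The cuspidal tangents $x=y$, $y=z$ and $z=x$ meet at $(1:1:1)$, which is not on $Q$. Each of them meets $Q$ transversally at one more point, since $Q(x,x,z)=x^3(x-4z)$. The line $x+y+z=0$ is a bitangent of $Q$, and it meets the cuspidal tangents at three distinct points off $Q$.

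Let $C_7$ be the union of $Q$ and its cuspidal tangents, and let $C_8$ be the union of $C_7$ and the bitangent. Let $C_9$ be the dual Hesse arrangement $(x^3-y^3)(y^3-z^3)(z^3-x^3)$. Let $C_{10}$ be the union of $C_9$ and a general line through one of its triple points. We obtain:
\[
\begin{array}{c|c|cc|cc|c}
d&\text{singular points}&w&N(d,2)&\mu&v(d,2)&\ell\\\hline
7&3E_7+D_4+3A_1&28&27&28&31&7\\
8&3E_7+D_4+2A_3+6A_1&37&36&37&43&2\\
9&12D_4&48&46&48&57&3\\
10&X_9+11D_4+6A_1&58&57&59&73&5
\end{array}
\]

For $d\ge11$, we use Sylvester's configuration. Let $C_d$ be the union of the lines dual to the points of a cyclic subgroup of order $d$ on a smooth cubic, with origin at a flex. It has only double and triple points. The triple points correspond to triples of distinct elements with sum zero, so their number is
\[
t_3=\frac{d^2-3d+2\gcd(d,3)}{6}\ \ge\ \frac{(d-1)(d-2)}{6}.
\]
Therefore
\begin{equation}\label{eq:wCd}
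w(C_d)=\binom d2+t_3\ \ge\ \frac{(d-1)(2d-1)}3=N(d,2)+\frac{(d-5)(d-10)}6>N(d,2).
\end{equation}
Moreover, $\mu(C_d)\le\frac43\binom d2<d^2-3d+3=v(d,2)$. Here we take $\ell$ to be any prime dividing $d/\gcd(d,3)$.

In every case, $C_d$ is separated by Remark~\ref{rem:sep}, and $\ell$ divides $d/\gcd(d,k)$ for all the degrees $k$ that occur. By Corollary~\ref{cor:crit}, the pair $(d,2)$ is $\ell$-obstructed for every $d\ge7$.

\subsection{Adding variables}\label{sec:add}

We multiply singular points by adding polynomials in separate variables, as in Chmutov's construction \cite{Chm}. Let $C(x_0,x_1,x_2)$ be a reduced curve of degree $d$ with no singular point on $x_0=0$. Let $P_3,\dots,P_n$ be polynomials of degree $d$ in one variable. For general constants $c_i$, put
\[
F=C+\sum_{i=3}^nc_i\,x_0^d\,P_i(x_i/x_0).
\]
By Bertini's theorem, the singular points of $F$ lie in the common zero locus of the summands. At a point of this locus with $x_0=0$, we have $x_3=\dots=x_n=0$ and $dF=dC\ne0$. In the chart $x_0=1$, the singular points are the points $(p,a_3,\dots,a_n)$, where $p\in\Sing C$ and each $a_i$ is a multiple root of $P_i$. The germ of $F$ there is the sum of the germs of $C$ and of the $c_iP_i$.

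We shall use two inequalities, valid for $d\ge6$:
\begin{equation}\label{eq:growth}
v(d,n+1)\ge(d-2)\,v(d,n),\qquad
\binom{n+1+d}{d}\le\Big\lfloor\frac d2\Big\rfloor\binom{n+d}{d}\quad(n\ge4).
\end{equation}
The first follows from $v(d,n+1)=(d-1)v(d,n)-(-1)^n$. The second follows from $1+\frac d5\le\lfloor\frac d2\rfloor$.

\para{Degrees $d\ge10$}
Take $C=C_d$, and let each $P_i$ have $\lfloor d/2\rfloor$ double roots and no other multiple root. Then $F$ has the same types of singular points as $C_d$, each repeated $\lfloor d/2\rfloor^{n-2}$ times. It is separated, and $\mu(F)<v(d,n)$ by \eqref{eq:growth}. It remains to check that $w(F)>N(d,n)$ for $n\ge3$.

For $d=10$, we have $w(F)=290>270=N(10,3)$ when $n=3$, and $w(F)=1450>1001=\binom{14}{4}$ when $n=4$.

Let $d\ge11$. When $n=3$, the estimate \eqref{eq:wCd} gives
\[
6\big(w(F)-N(d,3)\big)\ge d^3-11d^2-7d+89>0 .
\]
When $n=4$, it gives $w(F)\ge(d-1)^3(2d-1)/12$. The ratio of this bound to $\binom{d+4}4$ increases with $d$ and equals $1750/1365$ at $d=11$.

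In both cases, \eqref{eq:growth} now gives $w(F)>\binom{n+d}d$ for all $n\ge4$. So $(d,n)$ is $\ell$-obstructed for all $d\ge10$ and $n\ge2$, with $\ell$ as in \S\ref{sec:curves}.

\para{Degree $6$}
Let $C$ be the dual of a smooth cubic, which is a sextic with nine cusps. Take $P_3(t)=(t^2-1)^3$, and $P_i(t)=(t^3-1)^2$ for $i\ge4$. Then $F$ has exactly $18\cdot3^{n-3}$ singular points, all of type $D_4$. It is separated, and $w(F)=\mu(F)=72\cdot3^{n-3}$. We have
\[
N(6,3)=68<72<104=v(6,3),\qquad 216>210=\binom{10}{4}.
\]
By \eqref{eq:growth} and Corollary~\ref{cor:crit}, the pair $(6,n)$ is $2$-obstructed for all $n\ge3$.

\subsection{Quintics}\label{sec:quintic}\

\para{Surfaces}
Let $F=(x+y+z)\,Q(x,y,z)+t^5$, with $Q$ as in \S\ref{sec:curves}. The three cusps of $Q$ give three points of type $E_8$. The two points of tangency give two singularities $x^2+y^4+t^5$, of type $W_{12}$. There are no other singular points.

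We have $W_{12}\to E_8+A_1$. Indeed, the curve
\[
\tfrac12y^4+t^5+y^3-\tfrac52y^2t^2=0
\]
has an $E_8$ point at the origin and a node at $(1,1)$. Its last two terms have lower weight than the first two, so a weighted rescaling makes it a small deformation of $\frac12y^4+t^5$. We take $\cC_i=\{E_8,A_1\}$ at the two $W_{12}$ points.

The form $F$ is separated by Remark~\ref{rem:sep}. At a $W_{12}$ point we have $\fm^6T=0$, and every linear form in $x,y,z$ that vanishes at the point has cube zero in $T$. Such forms separate this point from the other singular points, which all lie in the plane $t=0$.

Here $\theta$ has order $10$ and all the degrees $k$ are odd, so we may take $\ell=2$. Since
\[
w(F)=3\cdot8+2\cdot9=42>40=N(5,3),\qquad\mu(F)=48<51=v(5,3),
\]
the pair $(5,3)$ is $2$-obstructed.

\para{Threefolds}
The singular points of Schoen's quintic $\sum_{i=0}^4x_i^5-5x_0x_1x_2x_3x_4$ are $125$ nodes \cite{Sch}. Since $N(5,4)=101<125<205=v(5,4)$, the pair $(5,4)$ is $5$-obstructed.

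\subsection{Quartic threefolds and cubic fivefolds}\label{sec:last}

In these two cases we must also count twists that act unipotently. We take $F=F_0+F_1$ as follows.
\[
\begin{array}{c|c|c|c|c|c|c}
(d,n)&F_0&F_1&\Sing F&\ell&N(d,n)&v(d,n)\\\hline
(4,4)&\text{Kummer quartic surface}&t^4&16A_3&2&45&61\\
(3,6)&\text{Segre cubic threefold}&t_1^3+t_2^3&10D_4&3&35&43
\end{array}
\]
The singular points of $F$ are the nodes of $F_0$. In both cases $F$ is separated, $\theta=q$ has order $d$, and $\mu(F)<v(d,n)$. Let $\overline\Lambda$ be the image of $\Lambda_F$ in $\GL(V_q)$. By Proposition~\ref{pp:detect}(2), it suffices to show that $r_\ell(\overline\Lambda)>N(d,n)$.

\para{The torsion part}
At each singular point $p$, the group $\Lambda_p$ is generated by the central twist $z_p$ together with two meridians (for $A_3$) or three meridians (for $D_4$). By Lemma~\ref{lem:PL}, a meridian acts by $\theta$ on a line in $V_q$ and trivially on the quotient by this line. So it has order $d$. These lines are independent, by the first paragraph of the proof of Proposition~\ref{pp:detect}. Hence $\overline\Lambda$ contains $(\ZZ/4)^{32}$ in the first case and $(\ZZ/3)^{30}$ in the second.

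\para{The free part}
Let $F_0'$ be a smooth form near $F_0$. Let $Y$ be the double solid $\{y^2=F_0'\}$ in the first case and the cubic threefold $\{F_0'=0\}$ in the second. Then $H_3(Y)$ is $V_{-1}(F_0')$ or $V_1(F_0')$, respectively. By \eqref{eq:TS}, $V_q(F_0'+F_1)$ has a summand $H_3(Y)\otimes W$, where $W$ is a non-zero eigenspace of $V(F_1)$.

By Theorem~\ref{thm:product}, the local fundamental group at $F_0$ is free abelian on the meridians $m_p$ of the nodes. Near $p$, the Morse lemma puts $F_0'+F_1$ in the form $\sum x_i^2+F_1+\text{constant}$. So adding $F_1$ sends $m_p$ to the loop $\gamma_p\in G_p$ of the singular point $p$ of $F$. Since $k=d$ for both types, it sends $m_p^d$ to $z_p$.

Thus $z_p$ acts on $H_3(Y)\otimes W$ as $\tau_p^d\otimes1$, where $\tau_p$ is the transvection along the vanishing cycle $\delta_p$. These cycles are mutually orthogonal, and the intersection form is non-degenerate. So the rank of $\overline\Lambda$ is at least the dimension of the span of the tensors $\delta_p\otimes\delta_p$.

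We bound this dimension by the standard residue calculation; compare \cite{Cle}. Write $Y=\{\Phi=0\}$ in $\PP(1,1,1,1,2)$ or $\PP^4$, and let $\Omega$ be the Euler $4$-form. Let $P$ be a polynomial in the variables of $F_0$, of degree $2$ in the first case and of degree $1$ in the second. In local coordinates $\Phi=\sum_{i=1}^4x_i^2-c$, the integral of $\psi(x)\,dx/\Phi$ over the tube around the vanishing cycle is a non-zero constant times $\psi(0)c+O(c^2)$. Differentiating with respect to $c$ shows that
\[
\int_{\operatorname{tube}(\delta_p)}\frac{P\,\Omega}{\Phi^2}\longrightarrow c_p\,P(p)\qquad\text{as }F_0'\to F_0,
\]
with $c_p\ne0$ independent of $P$. Hence a relation $\sum k_p\,\delta_p\otimes\delta_p=0$ implies $\sum k_pc_p^2\,P(p)P'(p)=0$ for all such $P,P'$. So the rank of $\overline\Lambda$ is at least the number of conditions that the nodes impose on quartics in the first case, and on quadrics in the second.

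By du Plessis--Wall \cite{dPW}, quartic forms versally deform all singular points of a quartic hypersurface with isolated singularities and total Tjurina number less than $18$. So the $16$ nodes of the Kummer surface impose independent conditions on quartics. The ten nodes of the Segre cubic span $\PP^4$. Five spanning nodes and any sixth node impose six independent conditions on quadrics.

Adding the torsion and free parts, we get
\[
r_2(\overline\Lambda)\ge32+16>45,\qquad\text{respectively}\qquad r_3(\overline\Lambda)\ge30+6>35 .
\]
So $(4,4)$ is $2$-obstructed and $(3,6)$ is $3$-obstructed.

\subsection{Summary}\label{sec:summary}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
The table lists the $\ell$-obstructed pairs found above, and the dimensions $n$ for which Proposition~\ref{pp:obs} then shows that $\tM_{d,n}$ is not $\ell$-acyclic.
\[
\begin{array}{c|c|c|c}
\text{obstructed pairs}&\ell&\text{see}&\text{conclusion for}\\\hline
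(3,6)&3&\text{\S\ref{sec:last}}&n\ge6\\
(4,4)&2&\text{\S\ref{sec:last}}&n\ge4\\
(5,3)&2&\text{\S\ref{sec:quintic}}&n=3\\
(5,4)&5&\text{\S\ref{sec:quintic}}&n\ge4\\
(6,n),\ n\ge3&2&\text{\S\ref{sec:add}}&n\ge3\\
(7,2),\ (8,2),\ (9,2)&7,\ 2,\ 3&\text{\S\ref{sec:curves}}&n\ge2\\
(d,n),\ d\ge10,\ n\ge2&\text{as in \S\ref{sec:curves}}&\text{\S\ref{sec:add}}&n\ge2
\end{array}
\]
These are exactly the pairs with $d\ge3$ and $(d-2)(n-1)>4$.
\end{proof}

%=========================================================
\end{document}
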